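\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GK}{\operatorname{GK}}

\begin{document}
\title[Keys and cylindric partitions]{Keys and a positivity conjecture for cylindric partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating series of cylindric partitions by size and largest part is
governed by polynomials which Corteel, Dousse and Uncu conjectured to have
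nonnegative coefficients. We prove this for all levels and all profiles when
the rank is a prime power. This settles in particular the conjecture in rank
three, which underlies the $A_2$ Rogers--Ramanujan identities. The proof
combines modules spanned by products of determinants with the Frobenius map.
\end{abstract}

\maketitle

\section{Introduction}

Cylindric partitions were introduced by Gessel and Krattenthaler \cite{GK}.
They are plane partitions wrapped around a cylinder, whose boundary is
described by a profile $c=(c_1,\ldots,c_r)$ of rank $r$ and level
$d=c_1+\cdots+c_r$. Their generating series by size is an infinite product
\cite{Bo}. They also realize the highest weight crystals of affine type $A$
\cite{Ti}, and up to a simple factor this product is a principally specialized
character (see \cite{FW}). In rank two one finds the product sides of the
Rogers--Ramanujan and Andrews--Gordon identities.

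Corteel and Welsh \cite{CW} showed that the sum sides appear when one also
records the largest part. Let $\GK_c(z,q)$ be the resulting series in two
variables, set $g=\gcd(r,d)$, and define $Q_{n,c}(q)$ by
\begin{equation}\label{defQ}
(zq;q)_\infty\,\GK_c(z,q)=\sum_{n\geq0}\frac{Q_{n,c}(q)}{(q^g;q^g)_n}\,z^n .
\end{equation}
For the two Rogers--Ramanujan identities, $Q_{n,c}(q)$ is $q^{n^2}$ or
$q^{n^2+n}$. Corteel, Dousse and Uncu \cite{CDU} conjectured that the
$Q_{n,c}(q)$ are polynomials with nonnegative coefficients. We follow the
formulation of Warnaar \cite{W}, who singles out the case $r=3$, $3\nmid d$, and
reports Welsh's work on arbitrary rank, including the polynomiality and the
value at $q=1$. The open part of the conjecture is the positivity.

Positivity is known in rank two from the Andrews--Gordon--Bressoud sums. In rank
three it follows from explicit multisums at the levels $2$, $4$ and $5$
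\cite{CW,CDU,W}, and Warnaar has proposed such multisums for special profiles at
higher levels. The formulas of Kanade and Russell \cite{KR} and Uncu \cite{U}
reach further, but they are not manifestly positive in the form \eqref{defQ}.
In arbitrary rank, Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek \cite{KO} obtained
positivity results with the larger denominator $(q^r;q^r)_n$. We know of no
earlier proof covering all the profiles of rank three and of a given level
$d\geq7$ prime to $3$.

\bigskip

In this paper we prove that \emph{$Q_{n,c}(q)$ has nonnegative coefficients, for
all $n$ and $c$, whenever $r/g$ or $d/g$ is a power of a prime} (Corollary
\ref{Cor_main}). This settles the conjecture at every level in rank three, and
more generally in every prime power rank. When neither $r/g$ nor $d/g$ is a prime
power, we only obtain positivity with a larger denominator (Theorem
\ref{Th_main}), and the conjecture remains open. The first such pair, in the
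order of $r+d$, is $\{r,d\}=\{14,15\}$.

Our construction has a parallel in the treatment of Demazure crystals by Jacon and Lecouvey
\cite{JL}. After Kashiwara's dilatation \cite{Ka}, a vertex becomes an increasing
chain of extremal vertices, and the Demazure condition only involves one end of
this chain, its Key. They compute the Key by splitting the highest weight into
fundamental weights and moving the corresponding factors. In affine type $A$ two
moves suffice: the exchange of adjacent factors and the rotation of the
multicharge. A bounded cylindric partition is likewise a chain of slices with a
condition on one end, and also a sequence of ordinary partitions. We attach a
determinant to each of these fundamental factors, and analogues of the two
moves hold as linear relations. The products of the determinants span a module
with a basis indexed by bounded cylindric partitions. Multiplication by
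$(zq;q)_\infty$ then corresponds to passing to a submodule, which we show to be
free over a ring of symmetric polynomials. Finally, in characteristic $p$ the
generators of this ring are $p$-power dilatations of operators of smaller
degree. This produces the denominator $(q^g;q^g)_n$.

Some other ingredients have precedents. Determinantal bases for affine Demazure
modules appear in \cite{KLMW}, and freeness over symmetric polynomials is
familiar from global Demazure modules \cite{DF}. Our submodule is modelled on the
vacuum space of Lepowsky and Wilson \cite{LW}. Etingof, Gorsky and Losev
\cite{EGL} used the Cohen--Macaulay property in a similar way to prove positivity
for torus knot invariants. None of these results is needed below. Apart from
standard commutative algebra, we only use the two classical facts recalled in
\S\ref{Sub_classical}.

\bigskip

Section 2 fixes the notation on cylindric partitions. In Section 3 we construct
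the modules from their fundamental factors. Section 4 is devoted to the vacuum
submodule and its freeness. The positivity theorem is proved in Section 5.

\section{Background on cylindric partitions and Keys}

\subsection{Cylindric partitions}

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Fix $r,d\geq1$ and
$c=(c_1,\ldots,c_r)\in\Z_{\geq0}^r$ with sum $d$. A \emph{cylindric partition} of
profile $c$ is a sequence of partitions $\pi=(\lambda^1,\ldots,\lambda^r)$ such
that
\[
\lambda^i_j\geq\lambda^{i+1}_{j+c_{i+1}}\qquad\text{for all }i\in\Z/r\Z
\text{ and }j\geq1 .
\]
Let $|\pi|$ be the sum of its parts and $\max(\pi)$ its largest part. Set
\[
\GK_c(z,q)=\sum_\pi z^{\max(\pi)}q^{|\pi|},\qquad
F_n(q)=\sum_{\max(\pi)\leq n}q^{|\pi|},
\]
and let $h_n(q)$ be the coefficient of $z^n$ in $(zq;q)_\infty\GK_c(z,q)$. Thus
$Q_{n,c}=(q^g;q^g)_n\,h_n$. We have $\GK_c=(1-z)\sum_nF_nz^n$, so Euler's
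expansion of $(z;q)_\infty$ gives
\begin{equation}\label{Euler}
h_n(q)=\sum_{k=0}^n(-1)^k\,\frac{q^{\binom k2}}{(q;q)_k}\,F_{n-k}(q).
\end{equation}

\subsection{Slices and Keys}

Given $l,e\geq1$, a \emph{slice} is a weakly increasing sequence of integers
$u=(u_j)_{j\in\Z}$ such that $u_{j+l}=u_j+e$. We identify it with the $l$-tuple
$u_1\leq\cdots\leq u_l\leq u_1+e$. For any $l$-tuple we write
$|u|=u_1+\cdots+u_l$. The slices form a distributive lattice $\cL_{l,e}$ for the
pointwise order.

\begin{lemma}\label{Lem_slices}
Let $(l,e)$ be either $(r,d)$ or $(d,r)$. There is a slice $s\in\cL_{l,e}$ such
that for all $n$
\[
F_n(q)=\sum_{s\leq u^1\leq\cdots\leq u^n}q^{\sum_k(|u^k|-|s|)},
\]
where the sum is over chains in $\cL_{l,e}$.
\end{lemma}

\begin{proof}
Take first $(l,e)=(r,d)$, and choose $s$ with $s_{-i}-s_{-i-1}=c_{i+1}$ for all
$i$. For $k\geq1$, let $a_i$ be the number of parts of $\lambda^i$ which are at
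least $k$. The inequalities defining a cylindric partition say that
$a_{i+1}\leq a_i+c_{i+1}$ for all $i$ and $k$. Equivalently,
$u_{-i}=s_{-i}+a_i$ defines a slice $u\geq s$ for each $k$. The values
$k=n,\ldots,1$ give the required chain, and this is a bijection.

Next, $u\mapsto\{(i,j)\in\Z^2\mid j\leq u_{-i}\}$ identifies $\cL_{l,e}$ with the
lattice of nonempty proper order ideals of $\Z^2$ which are invariant under
translation by $(-l,e)$. For $u\geq s$, the difference $|u|-|s|$ is the number of
translation orbits in the difference of the two ideals. Exchanging the two
coordinates gives the case $(l,e)=(d,r)$.
\end{proof}

From now on we fix $l,e$ and $s$ as in the lemma, and write $\cL=\cL_{l,e}$ and
$\rk(u)=|u|-|s|$. By the description in terms of order ideals, each interval
$[s,u]$ of $\cL$ is a finite distributive lattice with rank function $\rk$.

\begin{definition}
An \emph{array} with $n$ rows is a family of integers $w=(w^k_j)$,
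$1\leq k\leq n$, $1\leq j\leq l$, such that
\[
s_j\leq w^1_j\leq\cdots\leq w^n_j\qquad\text{for all }j .
\]
It is \emph{cylindric} if each row $w^k=(w^k_1,\ldots,w^k_l)$ is a slice. We set
$\rho_k(w)=|w^k|-|s|$ and $\deg w=\sum_k\rho_k(w)$.
\end{definition}

Thus $F_n$ counts the cylindric arrays with $n$ rows by degree. Such an array can
be read in two ways. By rows, it is a chain of slices, and the profile only
enters through the condition $w^1\geq s$. The first row therefore plays the role
of the left Key in \cite{JL}. By columns, it is a sequence of $l$ partitions
$\mu^j=(w^n_j-s_j,\ldots,w^1_j-s_j)$ with multicharge $s$. These are its
fundamental factors, and the Key condition can be tested on each of them
separately.

\subsection{Two classical results}\label{Sub_classical}

A \emph{column} is a set of integers $A=\{a^1<\cdots<a^n\}$. Columns are ordered
componentwise, and we set $\omega(A)=\sum_kk\,a^k$. Let $P_A$ be the maximal minor
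indexed by $A$ in a matrix of indeterminates $(X_{k,a})_{1\leq k\leq n,\,a\in\Z}$.

\begin{proposition}\label{Prop_straight}
For any two columns $A$ and $B$, there is an identity
\[
P_AP_B=P_{A\wedge B}P_{A\vee B}+\sum_{C,D}n_{C,D}\,P_CP_D
\]
with integer coefficients, where each pair in the sum satisfies
$C\sqcup D=A\sqcup B$ as multisets, $D\geq A\vee B$, and
$\omega(C)+\omega(D)<\omega(A)+\omega(B)$.
\end{proposition}

\begin{proof}
By the straightening law \cite[Chapter 4]{BV}, $P_AP_B$ is a unique integral
combination of products $P_CP_D$ with $C\leq D$, and these satisfy
$C\leq A\wedge B$. Reversing the order of $\Z$ shows that $D\geq A\vee B$. The
equality of multisets follows from homogeneity. Now give $X_{k,a}$ the weight
$ka$. The diagonal term of $P_A$ is its unique term of largest weight, and this
weight is $\omega(A)$. The products $P_CP_D$ with $C\leq D$ have distinct top
terms, and the top term of $P_AP_B$ is that of $P_{A\wedge B}P_{A\vee B}$. The
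last condition follows.
\end{proof}

Let $K$ be a field and $L$ a finite distributive lattice of rank $N$. Its
Stanley--Reisner ring $K[L]$ is the quotient of $K[X_v\mid v\in L]$ by the
products of incomparable variables. It has a basis of monomials indexed by the
weakly increasing chains of $L$. This ring is Cohen--Macaulay \cite{Bj}, and the
sums of the variables of each rank form a system of parameters \cite{Ga,St}.
This gives the following statement.

\begin{proposition}\label{Prop_SR}
The elements $\theta_m=\sum_{\rk v=m}X_v$, for $0\leq m\leq N$, form a regular
sequence in $K[L]$. In particular their Koszul complex has no homology in
positive degree.
\end{proposition}

\section{Reduction to the fundamental factors}

In this section and the next, $K$ is an arbitrary field.

\subsection{Slices as monomials}

Set $V=K[y,y^{-1}]$ and $t=y^e$. Then $V$ is a free $K[t^{\pm1}]$-module of rank
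$e$. Let $S$ be its symmetric algebra over $K[t^{\pm1}]$, and write $[a]\in S$ for
the image of $y^a$. So $S$ is the polynomial ring over $K[t^{\pm1}]$ in
$[0],\ldots,[e-1]$, and
\[
[a+e]=t\,[a].
\]
We grade $S$ by $\deg[a]=a$ and $\deg t=e$. Let $S^l\subset S$ be the $l$-th
symmetric power of $V$. For $u\in\cL$, put $[u]=[u_1]\cdots[u_l]\in S^l$.

The \emph{rotation} is the order automorphism $\tau$ of $\cL$ defined by
\[
\tau(u_1,\ldots,u_l)=(u_2,\ldots,u_l,u_1+e).
\]
It satisfies $\tau u\geq u$, $|\tau u|=|u|+e$ and $[\tau u]=t\,[u]$. The
$\tau$-orbit of $u$ is determined by the multiset of the residues of
$u_1,\ldots,u_l$ modulo $e$, and every multiset of $l$ residues occurs. Hence the
monomials $[u]$, $u\in\cL$, are pairwise distinct, and the number of
$\tau$-orbits is
\[
b=\binom{l+e-1}{l}.
\]

\subsection{Products of determinants}

We work in the ring $S^{\otimes n}$, where the tensor product is over $K$. We
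write $[a]_k$ and $t_k$ for the elements $[a]$ and $t$ of the $k$-th factor. To a
column $A$ we attach the determinant
\[
\Delta_A=\det\big([a^i]_k\big)_{1\leq i,k\leq n}.
\]
These determinants satisfy the relations of Proposition \ref{Prop_straight},
which exchange two factors. They also satisfy the rotation relation
\begin{equation}\label{rotation}
\Delta_{A+e}=t_1\cdots t_n\,\Delta_A .
\end{equation}
An array $w$ is the same thing as a sequence of columns $A_1,\ldots,A_l$ with
$\min A_j\geq s_j$, through the formula $a^k_j=w^k_j+k-1$.

\begin{definition}
For an array $w$ with $n$ rows, set $\Delta_w=\Delta_{A_1}\cdots\Delta_{A_l}$. Let
$W_n\subset(S^l)^{\otimes n}$ be the span of the $\Delta_w$, graded by $\deg w$. We
put $W_0=K$.
\end{definition}

This grading is a shift of the grading of $S^{\otimes n}$. More precisely, if $M$
is a monomial of $(S^l)^{\otimes n}$, let $\rho_k(M)$ be the degree of its $k$-th
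factor minus $|s|+l(k-1)$. For two vectors in $\Z^n$ with the same sum, write
$\rho'\preceq\rho$ when $\sum_{k>i}\rho'_k\leq\sum_{k>i}\rho_k$ for all $i$. The
product of the diagonal terms of the determinants $\Delta_{A_j}$ is a monomial
$M_w$ with $\rho(M_w)=\rho(w)$. Any other choice of terms makes at least one of
these partial sums smaller, and none larger. Therefore
\begin{equation}\label{leading}
\Delta_w=M_w+\big(\text{a combination of monomials }M\text{ with }
\rho(M)\prec\rho(w)\big).
\end{equation}
The monomials $M_w$ attached to cylindric arrays are pairwise distinct, since the
$k$-th factor of $M_w$ is the monomial of the slice $w^k+k-1$.

\begin{theorem}\label{Th_basis}
The elements $\Delta_u$, for $u$ cylindric, form a basis of $W_n$. In particular
$W_n$ has Hilbert series $F_n(q)$. Moreover, for any array $w$, only cylindric
arrays $u$ with $\rho(u)\preceq\rho(w)$ occur in the expansion of $\Delta_w$.
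\end{theorem}

\begin{proof}
We first show that these elements span $W_n$. Extend the columns of an array $w$
periodically by $A_{j+l}=A_j+e$, and set
\[
\omega(w)=\sum_{j=1}^l\omega(A_j),\qquad
\Psi(w)=\sum_{j=1}^l\sum_{k=1}^n(l\,a^k_j-ej)^2 .
\]
The summand of $\Psi$ is $l$-periodic in $j$. There are finitely many arrays of a
given degree, and we argue by induction on $(\omega,\Psi)$ in the lexicographic
order.

Suppose that $w$ is not cylindric. Then $l\geq2$ and $A_j\not\leq A_{j+1}$ for
some $1\leq j\leq l$. Apply Proposition \ref{Prop_straight} to
$\Delta_{A_j}\Delta_{A_{j+1}}$. For $j=l$, we first replace $A_1$ by
$A_{l+1}=A_1+e$ using \eqref{rotation}, and we shift back afterwards. Let $(C,D)$
be any of the resulting pairs, including $(A_j\wedge A_{j+1},A_j\vee A_{j+1})$.
Since $s_j\leq s_{j+1}$, we have
\[
\min C\geq s_j\qquad\text{and}\qquad\min D\geq\min A_{j+1}\geq s_{j+1}.
\]
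So the Key condition is preserved, and $\Delta_w$ is a combination of elements
$\Delta_{w'}$ for arrays $w'$ of the same degree. All the terms except the first
have a smaller $\omega$. The first has the same $\omega$, and is obtained by
exchanging $a^k_j$ and $a^k_{j+1}$ in the rows where $a^k_j>a^k_{j+1}$. Each such
exchange decreases $\Psi$ by $2le(a^k_j-a^k_{j+1})>0$. This completes the
induction.

Now consider a nontrivial combination $\sum_u\gamma_u\Delta_u$ over cylindric
arrays. Suppose that $\rho(u)$ is maximal among the arrays with $\gamma_u\neq0$.
By \eqref{leading}, the monomial $M_u$ occurs in the combination with coefficient
$\gamma_u$. This proves linear independence. If the combination equals
$\Delta_w$, then \eqref{leading} gives $\rho(u)\preceq\rho(w)$ for each such
maximal $u$, hence for every $u$ that occurs.
\end{proof}

\subsection{The action of polynomials}\label{Sub_action}

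Let $f$ be a polynomial in $y$, whose coefficients may involve auxiliary
variables. Multiplication by $f$ is a $K[t^{\pm1}]$-linear map on $V$. It induces
an algebra endomorphism of $S$, and then of $S^{\otimes n}$ by acting on all the
factors. We extend scalars to the auxiliary variables and denote this
endomorphism by $\widehat f$. We have
$\widehat{f_1f_2}=\widehat{f_1}\,\widehat{f_2}$, so these endomorphisms commute.
By multilinearity, $\widehat f(\Delta_A)$ is a combination of determinants
$\Delta_{A'}$ with $\min A'\geq\min A$. Hence the coefficients of $\widehat f$
with respect to the auxiliary variables preserve $W_n$.

For $f=1+zt$ we get
$\widehat f(\Delta_A)=\prod_k(1+zt_k)\,\Delta_A$. Applying this to a single factor
of $\Delta_w$, we see that $W_n$ is stable under multiplication by the ring
\[
R_n=K[t_1,\ldots,t_n]^{\mathfrak S_n}=K[\varepsilon_1,\ldots,\varepsilon_n],
\]
where $\varepsilon_i$ is the $i$-th elementary symmetric polynomial. It has degree
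$ei$.

\begin{proposition}\label{Prop_Wfree}
$W_n$ is a free graded $R_n$-module of rank $b^n$.
\end{proposition}

\begin{proof}
Call a cylindric array $v$ \emph{reduced} if each $v^k$ is the least element of
its $\tau$-orbit lying above $v^{k-1}$, where $v^0=s$. A reduced array is
determined by an arbitrary choice of $n$ orbits, so there are $b^n$ of them. Every
cylindric array $u$ can be written uniquely as
\[
u^k=\tau^{\kappa_1+\cdots+\kappa_k}v^k\qquad(1\leq k\leq n)
\]
with $v$ reduced and $\kappa_1,\ldots,\kappa_n\geq0$. Indeed, $\kappa_k$ must be
the largest integer such that $\tau^{-\kappa_k}u^k\geq u^{k-1}$, where $u^0=s$.
The top monomial of $\varepsilon_i$ is $t_{n-i+1}\cdots t_n$. Therefore
$\varepsilon_n^{\kappa_1}\varepsilon_{n-1}^{\kappa_2}\cdots
\varepsilon_1^{\kappa_n}\Delta_v$ equals $M_u$ plus monomials $M$ with
$\rho(M)\prec\rho(u)$. These products are thus linearly independent. By Theorem
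\ref{Th_basis}, their number in each degree is the dimension of $W_n$ in that
degree.
\end{proof}

\section{The vacuum submodule}

\subsection{Removal of a slice}

Let $n\geq1$, and let $w$ and $w'$ be arrays with $n$ and $n-1$ rows. We write
$w'\lhd w$ when $w^k_j\leq w'^k_j\leq w^{k+1}_j$ for all $j$ and $k$. This means
that each fundamental factor of $w'$ is obtained from that of $w$ by removing a
horizontal strip.

\begin{proposition}\label{Prop_del}
There is a linear map $\partial_x:W_n\to W_{n-1}[x]$ such that, for every array
$w$,
\begin{equation}\label{del}
\partial_x\Delta_w=\sum_{w'\lhd w}x^{\deg w-\deg w'}\Delta_{w'} .
\end{equation}
It has the following properties.
\begin{enumerate}
\item For $\varphi\in R_n$, we have
$\partial_x\circ\varphi=\varphi(t_1,\ldots,t_{n-1},x^e)\circ\partial_x$.
\item For any polynomial $f(y)$ as in \S\ref{Sub_action}, we have
$\partial_x\circ\widehat f=f(x)^l\,\widehat f\circ\partial_x$.
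\item For $n\geq2$, we have $\partial_{x'}\partial_x=\partial_x\partial_{x'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ev:S^{\otimes n}\to S^{\otimes(n-1)}[x^{\pm1}]$ be the ring homomorphism
which fixes the first $n-1$ factors and sends $[a]_n$ to $x^a$ and $t_n$ to $x^e$.
The determinant $\ev(\Delta_A)$ is an alternating multilinear function of
$y^{a^1},\ldots,y^{a^n}$. It is unchanged if, for $i=n-1,\ldots,1$, we replace
$y^{a^{i+1}}$ by
\[
y^{a^{i+1}}-x^{a^{i+1}-a^i}y^{a^i}
=(y-x)\sum_{a^i\leq a<a^{i+1}}x^{a^{i+1}-1-a}\,y^a .
\]
These $n-1$ elements vanish at $y=x$. Expanding along the line $k=n$ gives
\[
\ev(\Delta_A)=\widehat{(x-y)}\Big(\sum_{B}x^{|A|-|B|-(n-1)}\Delta_B\Big).
\]
Here $B=\{b^1<\cdots<b^{n-1}\}$ runs over the columns with
$a^i\leq b^i<a^{i+1}$, and $|A|,|B|$ are the sums of the entries. Multiply these
identities for $A=A_1,\ldots,A_l$. We find that $\ev(\Delta_w)$ is the image under
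$x^{|s|}\widehat{(x-y)}$ of the right-hand side of \eqref{del}.

On $(S^l)^{\otimes(n-1)}$, the operator $\widehat{(x-y)}$ is $x^{l(n-1)}$ times the
identity plus terms of lower degree in $x$. So it is injective on
$(S^l)^{\otimes(n-1)}[x^{\pm1}]$, and $\partial_x$ is well defined by
\begin{equation}\label{defdel}
\ev=x^{|s|}\,\widehat{(x-y)}\circ\partial_x\qquad\text{on }W_n .
\end{equation}

Assertion 1 follows from \eqref{defdel}, because $\widehat{(x-y)}$ is linear over
$K[t_1,\ldots,t_{n-1},x]$. On $(S^l)^{\otimes n}$ we have
$\ev\circ\widehat f=f(x)^l\,\widehat f\circ\ev$, and $\widehat f$ commutes with
$\widehat{(x-y)}$. This gives Assertion 2. Finally, apply \eqref{del} twice. We get
\[
\partial_{x'}\partial_x\Delta_w=\sum_{w''}\ \prod_{j=1}^l
s_{\mu^j/\nu^j}(x,x')\ \Delta_{w''},
\]
where $w''$ runs over the arrays with $n-2$ rows, and $\mu^j,\nu^j$ are the
fundamental factors of $w,w''$. The skew Schur polynomials $s_{\mu^j/\nu^j}$ are
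symmetric, which proves Assertion 3.
\end{proof}

We now identify the leading part of $\partial_x$. For any array $w$, put
$\Phi(w)=\sum_k\rho_k(w)^2$. If $u$ is cylindric and $v$ is one of its rows, write
$u\setminus v$ for the chain obtained by deleting one occurrence of $v$.

\begin{lemma}\label{Lem_leading}
For a cylindric array $u$, we have
\[
\partial_x\Delta_u=\sum_v x^{\rk v}\Delta_{u\setminus v}+\cdots ,
\]
where $v$ runs over the distinct rows of $u$. The omitted part is a combination of
terms $x^m\Delta_{u'}$ with $u'$ cylindric and $\Phi(u')+m^2<\Phi(u)$.
\end{lemma}

\begin{proof}
Consider a term $x^m\Delta_{w'}$ of \eqref{del} for $w=u$. For $1\leq i<n$, set
\[
\xi_i=\rho_i(w')-\rho_i(u)\geq0,\qquad\eta_i=\rho_{i+1}(u)-\rho_i(w')\geq0 .
\]
Then $m=\rho_1(u)+\sum_i\eta_i$ and
$\rho_j(w')=\rho_1(u)+\sum_{i\leq j}\xi_i+\sum_{i<j}\eta_i$. Expanding the squares
gives
\[
\Phi(u)-\Phi(w')-m^2=2\sum_{i\leq j}\xi_i\eta_j .
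\]
This is nonnegative. It vanishes exactly when there is a $k$ such that $\xi_i=0$
for $i<k$ and $\eta_i=0$ for $i\geq k$. Since $w'\lhd u$, this means that
$w'=u\setminus u^k$, and then $m=\rk u^k$. Each of the distinct arrays
$u\setminus v$ occurs once in \eqref{del}.

For any other term, expand $\Delta_{w'}$ by Theorem \ref{Th_basis}. The cylindric
arrays $u'$ which occur satisfy $\rho(u')\preceq\rho(w')$. Both vectors are weakly
increasing, so $\rho(u')$ is majorized by $\rho(w')$. By convexity
$\Phi(u')\leq\Phi(w')$, and the lemma follows.
\end{proof}

\subsection{A Koszul complex}

Write $\partial_x=\sum_{m\geq0}\partial^{(m)}x^m$. For $0\leq k\leq n$, set
\[
C^k=W_{n-k}\otimes{\textstyle\bigwedge^k}K[x],\qquad
D(a\otimes\eta)=\sum_{m\geq0}\partial^{(m)}a\otimes(x^m\wedge\eta),
\]
with $D=0$ on $C^n$. We give $x$ the degree $1$, so that $D$ preserves degrees. By
Assertion 3 of Proposition \ref{Prop_del}, we have $D^2=0$.

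Identify $x^{m_1}\wedge\cdots\wedge x^{m_k}$ with the alternant
$\det(x_i^{m_j})$. In any characteristic, $\bigwedge^kK[x]$ is then the free module
of rank one over $K[x_1,\ldots,x_k]^{\mathfrak S_k}$ generated by the Vandermonde
determinant. We let $\varphi\in R_n$ act on $C^k$ as multiplication by
$\varphi(t_1,\ldots,t_{n-k},x_1^e,\ldots,x_k^e)$.

\begin{lemma}\label{Lem_Cfree}
The map $D$ is $R_n$-linear, and $C^k$ is a free $R_n$-module of rank
$\binom nk b^{n-k}e^k$.
\end{lemma}

\begin{proof}
The map $D$ is $\partial_{x_0}$ followed by the exterior product
\[
f(x_0)\,\eta(x_1,\ldots,x_k)\longmapsto
\sum_{i=0}^k(-1)^if(x_i)\,\eta(x_0,\ldots,x_{i-1},x_{i+1},\ldots,x_k).
\]
This product is linear over the symmetric polynomials in $x_0,\ldots,x_k$. So the
first claim follows from Assertion 1 of Proposition \ref{Prop_del}.

A finite graded extension of polynomial rings is free. Hence $\bigwedge^kK[x]$ is
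free of rank $e^k$ over $R_k=K[x_1^e,\ldots,x_k^e]^{\mathfrak S_k}$, and
$R_{n-k}\otimes R_k$ is free of rank $\binom nk$ over $R_n$. We conclude by
Proposition \ref{Prop_Wfree}.
\end{proof}

\begin{proposition}\label{Prop_exact}
We have $H^k(C^\bullet,D)=0$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Fix a degree $N$. The part of $C^\bullet$ of degree $N$ is finite-dimensional.
Filter it by assigning the value $\Phi(u)+m_1^2+\cdots+m_k^2$ to the basis element
$\Delta_u\otimes x^{m_1}\wedge\cdots\wedge x^{m_k}$, where $u$ is cylindric. By
Lemma \ref{Lem_leading}, $D$ respects this filtration, and the associated graded
differential is
\[
D_0(\Delta_u\otimes\eta)=\sum_v\Delta_{u\setminus v}\otimes(x^{\rk v}\wedge\eta).
\]
It suffices to prove that $D_0$ has no cohomology for $k\geq1$.

Let $L$ be the interval $[s,s+N]$ of $\cL$. It contains all the slices $v\geq s$
with $\rk v\leq N$. Identify the vector dual to $\Delta_u$ with the monomial
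$X_{u^1}\cdots X_{u^{n-k}}$ of $K[L]$. The product of $\theta_m$ with this monomial
is the sum of the chains obtained by inserting a slice of rank $m$ in $u$. So the
transpose of $D_0$ is the Koszul differential of the sequence $(\theta_m)$. The
transposed complex is the component of the Koszul complex with total polynomial
degree $n$ and total rank $N$. It is exact for $k\geq1$ by Proposition
\ref{Prop_SR}.
\end{proof}

\begin{definition}
For $n\geq1$, the \emph{vacuum submodule} of $W_n$ is $\Omega_n=\ker\partial_x$.
\end{definition}

\begin{theorem}\label{Th_vacuum}
$\Omega_n$ is a free graded $R_n$-module of rank $(b-e)^n$, with Hilbert series
$h_n(q)$. It is stable under the coefficients of all the operators $\widehat f$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop_exact}, the sequence of graded $R_n$-modules
\[
0\to\Omega_n\to C^0\to C^1\to\cdots\to C^n\to0
\]
is exact. Let $Z^k$ be the kernel of $D$ on $C^k$, so that $Z^n=C^n$ and
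$Z^0=\Omega_n$. If $Z^{k+1}$ is projective, the sequence
$0\to Z^k\to C^k\to Z^{k+1}\to0$ splits, and $Z^k$ is projective by Lemma
\ref{Lem_Cfree}. By descending induction, $\Omega_n$ is a finitely generated
graded projective module, hence it is free. Its rank is
$\sum_k(-1)^k\binom nkb^{n-k}e^k=(b-e)^n$.

The Hilbert series of $\bigwedge^kK[x]$ is $q^{\binom k2}/(q;q)_k$. By Theorem
\ref{Th_basis} and \eqref{Euler}, that of $\Omega_n$ is therefore $h_n(q)$. The
last claim follows from Assertion 2 of Proposition \ref{Prop_del}.
\end{proof}

\section{Positivity}

\subsection{The rotation as a dilatation}

Theorem \ref{Th_vacuum} shows that $(q^e;q^e)_n\,h_n(q)$ has nonnegative
coefficients. To lower the denominator, we extract roots of the operators in
$R_n$. This is where the choice of the field matters.

Let $p$ be a prime and take $K=\mathbb F_p$. Write $e=p^\alpha e_0$ and
$l=p^\beta l_0$, with $e_0$ and $l_0$ prime to $p$. For $f=1+zy^{e_0}$, define
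operators $\Gamma_i$ on $\Omega_n$ by
\[
\widehat f=\sum_{i\geq0}\Gamma_i\,z^i .
\]
They commute with each other, and $\Gamma_i$ has degree $e_0i$. Define also
$\varphi_i\in R_n$ by
\[
\prod_{k=1}^n(1+zt_k)^{l_0}=\sum_{i\geq0}\varphi_i\,z^i .
\]
For $1\leq i\leq n$, the element $\varphi_i$ is $l_0\varepsilon_i$ plus a
polynomial in $\varepsilon_1,\ldots,\varepsilon_{i-1}$. Since $l_0\neq0$ in $K$, we
get $R_n=K[\varphi_1,\ldots,\varphi_n]$.

\begin{proposition}\label{Prop_Frob}
Set $E_i=\Gamma_{p^\beta i}$ for $1\leq i\leq n$. Then
$E_i^{\,p^\alpha}=\varphi_i^{\,p^\beta}$ on $\Omega_n$. Moreover $\Omega_n$ is a
free graded module of finite rank over the polynomial ring $K[E_1,\ldots,E_n]$.
\end{proposition}

\begin{proof}
We have $f^{p^\alpha}=1+z^{p^\alpha}t$. This is a scalar of the ring over which
the symmetric algebra is formed, so it acts on $S^l$ as multiplication by
$(1+z^{p^\alpha}t)^l$. As the $\Gamma_i$ commute, we obtain
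\[
\sum_i\Gamma_i^{\,p^\alpha}z^{p^\alpha i}
=\big(\widehat f\,\big)^{p^\alpha}
=\prod_{k=1}^n(1+z^{p^\alpha}t_k)^{l_0p^\beta}
=\sum_i\varphi_i^{\,p^\beta}z^{p^{\alpha+\beta}i}.
\]
Comparing coefficients gives the first claim.

By Theorem \ref{Th_vacuum}, $\Omega_n$ is free of finite rank over
$K[\varphi_1^{p^\beta},\ldots,\varphi_n^{p^\beta}]$. Hence it is finitely generated
over $K[E_1,\ldots,E_n]$. If it is nonzero, then
$E_1^{p^\alpha},\ldots,E_n^{p^\alpha}$ is a regular sequence on it, so it has depth
$n$. It is then free by the graded Auslander--Buchsbaum formula.
\end{proof}

\begin{example}
Take $l=2$, $e=p=3$, $s=(0,0)$ and $n=1$. The map $\partial_x$ sends $[u]$ to
$x^{\rk u}$, and $\Gamma_1$ is the derivation $[a]\mapsto[a+1]$. The first nonzero
element of $\Omega_1$ is $a_0=[0][2]-[1][1]$. Using $[0][4]=[1][3]$, we find
\[
\Gamma_1a_0=[0][3]-[1][2],\qquad\Gamma_1^2a_0=[1][3]-[2][2],\qquad
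\Gamma_1^3a_0=[1][4]-[2][3].
\]
The last element is $2ta_0$, as predicted by Proposition \ref{Prop_Frob}. The
module $\Omega_1$ has rank three over $K[t]$ and rank one over $K[\Gamma_1]$. This
gives $h_1(q)=q^2/(1-q)$.
\end{example}

\subsection{The main result}

Recall that $g=\gcd(r,d)$ and that $h_n(q)$ is the coefficient of $z^n$ in
$(zq;q)_\infty\GK_c(z,q)$.

\begin{theorem}\label{Th_main}
Let $c$ be a profile of rank $r$ and level $d$. Let $e$ be either $r$ or $d$, let
$p$ be a prime, and let $m$ be the quotient of $e$ by the largest power of $p$
dividing $e/g$. Then, for all $n\geq0$, the series $(q^m;q^m)_n\,h_n(q)$ is a
polynomial with nonnegative integer coefficients. Its value at $q=1$ is
\[
\left(\frac{m}{r+d}\binom{r+d}{r}-m\right)^{n}.
\]
\end{theorem}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$, choose $l$ with $(l,e)=(r,d)$ or $(d,r)$,
and use the notation above. If $p$ does not divide $e/g$, then $m=e$ and
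$\Omega_n$ is free over $R_n$. Otherwise $\beta<\alpha$ and $m=p^\beta e_0$. Then
$E_i$ has degree $mi$, and $\Omega_n$ is free over $K[E_1,\ldots,E_n]$ by
Proposition \ref{Prop_Frob}.

In both cases $\Omega_n$ is free of finite rank over a polynomial ring with
generators of degrees $m,2m,\ldots,nm$. Its Hilbert series is $h_n(q)$. So
$(q^m;q^m)_n\,h_n(q)$ counts the elements of a homogeneous basis by degree.

By Theorem \ref{Th_vacuum}, the polynomial $(q^e;q^e)_n\,h_n(q)$ takes the value
$(b-e)^n$ at $q=1$. The quotient $(q^m;q^m)_n/(q^e;q^e)_n$ tends to $(m/e)^n$, and
$b/e=\binom{r+d}{r}/(r+d)$. This gives the stated value.
\end{proof}

When $e/g$ is a power of $p$, possibly equal to $1$, we have $m=g$. We thus obtain
the result announced in the introduction.

\begin{corollary}\label{Cor_main}
Assume that $r/g$ or $d/g$ is a power of a prime, possibly equal to $1$. Then
$Q_{n,c}(q)$ is a polynomial with nonnegative coefficients, for every profile $c$
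of rank $r$ and level $d$ and every $n\geq0$. This applies to all levels when $r$
is a prime power.
\end{corollary}

In rank three, it takes the following form.

\begin{corollary}
Let $c=(c_1,c_2,c_3)$ be a profile whose level $d$ is not divisible by $3$. Then
\[
\GK_c(z,q)=\frac{1}{(zq;q)_\infty}\sum_{n\geq0}\frac{Q_{n,c}(q)}{(q;q)_n}\,z^n,
\]
where the $Q_{n,c}(q)$ are polynomials with nonnegative coefficients and
$Q_{n,c}(1)=\big(\tfrac16(d+1)(d+2)-1\big)^n$.
\end{corollary}

\begin{remark}
\
\begin{enumerate}
\item The proof interprets the coefficients of $Q_{n,c}(q)$ as the graded
dimensions of $\Omega_n/(E_1,\ldots,E_n)\Omega_n$, or of
$\Omega_n/(\varepsilon_1,\ldots,\varepsilon_n)\Omega_n$ when $g=e$. It does not
produce a multisum, so it does not prove the explicit formulas conjectured in
\cite{W}.
\item The hypothesis on $r/g$ or $d/g$ is only used in this section, but it cannot
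be removed by another choice of the field. Take $n=1$ and $f=1+zy$. The eigenvalues
of the coefficient of $z$ in $\widehat f$ on $S^l$ are the products of $t^{1/e}$ with
sums of $l$ roots of $X^e-1$. For $(l,e)=(15,14)$, one of these sums vanishes in
every characteristic, because $15=7+4\cdot2$. The remaining cases of the
conjecture therefore seem to require a deformation of the modules $W_n$.
\end{enumerate}
\end{remark}

\end{document}
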